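\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sep}{\operatorname{sep}}

\title{Spurious Lyapunov exponents of local linear fits\\ in any embedding dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local linear least squares, applied to a $d$-dimensional dynamical system
reconstructed in $D$ delay coordinates, returns $D$ Lyapunov exponents
instead of $d$. Formulas for them are known for special values of $D$. We
describe the small-bandwidth limit for every $D$ and every ergodic measure
of positive dimension. At typical bandwidths and for a typical observable,
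all but $O(D^{1-1/d})$ of the exponents are shown to be sums of true
exponents, indexed by a staircase in $\mathbb{N}^d$. When the measure has
dimension greater than $d-1$, we identify the staircase and obtain
convergence along all bandwidths. For absolutely continuous measures, we
also show that integer combinations of the true exponents exhaust the
spectrum for all nondegenerate observables if and only if $D+1$ is of the
form $\binom{d+k}{k}$.
\end{abstract}

\section{Introduction}

For a diffeomorphism $f$ of a $d$-dimensional manifold and a real
observable $h$, the time series
\begin{equation}\label{model}
Y_t=h(x_t),\qquad x_{t+1}=f(x_t),
\end{equation}
is a basic model for measurements of a chaotic system. The parameters of
main interest are the Lyapunov exponents $\lambda_1\ge\cdots\ge\lambda_d$
of $f$. Since the states $x_t$ are hidden, they are replaced by the delay
vectors $Z_t=(Y_t,\ldots,Y_{t+D-1})^T$, which embed the state space when $D$
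is large enough [Takens (1981), Sauer, Yorke and Casdagli (1991)]. The
standard estimator fits a linear map from $Z_t$ to $Z_{t+1}$ in a small ball
around each point of the orbit and multiplies the fitted matrices [Eckmann
and Ruelle (1985), Sano and Sawada (1985), Eckmann et al.\ (1986)]. It
returns $D$ exponents, so at least $D-d$ of them are \emph{spurious}, and
these can exceed $\lambda_1$ [Dechert and Gen\c{c}ay (2000)]. Proposed
remedies include fits of higher degree in a lower local dimension [Brown,
Bryant and Abarbanel (1991)], time reversal [Parlitz (1992)] and restriction
to tangent spaces [Mera and Mor\'an (2000); see also \'Spiewak (2025)].
These works aim to remove the spurious exponents rather than to determine
them.

The problem of determining them was taken up by Sauer, Tempkin and Yorke
(1998). They found that the limiting exponents are
$\lambda_1,2\lambda_1,\ldots,D\lambda_1$ for one-dimensional maps, and
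\[
\lambda_1,\quad\lambda_2,\quad2\lambda_1,\quad\lambda_1+\lambda_2,\quad2\lambda_2
\]
when $d=2$ and $D=5$; see Tempkin and Yorke (2007) for proofs and Sauer
(2001) for the entries of the matrices. The explanation is that the fit
cancels the leading Taylor coefficients of its residual. Tempkin (2000)
developed this construction for planar systems with $D=k(k+3)/2$, and
observed that it is available whenever $D=\binom{d+k}{k}-1$. We claim no
novelty for the list of exponents in those dimensions. However, the
construction needs $D$ to equal a number of Taylor coefficients, and it
needs the data to determine those coefficients. The first requirement
fails for most $D$. The second fails for attractors that are thin in some
directions, where the local design is nearly singular. To our knowledge, no
general description of the exponents is available without them.

We remove both requirements. We show that the polynomials which the local
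design cannot detect converge to an \emph{ideal} that is invariant under
the dynamics. The monomials outside this ideal form a staircase $S$, and the
fitted matrices have the exponents
\begin{equation}\label{comb}
\langle a,\lambda\rangle=a_1\lambda_1+\cdots+a_d\lambda_d,
\qquad a\in S\setminus\{0\}.
\end{equation}
Fewer exponents are left over than $S$ has corners. We then determine $S$
for measures of dimension greater than $d-1$. Finally, for absolutely
continuous measures, we prove that the leftover exponents obey no formula
of this kind.

Section~\ref{sec2} defines the estimator and the limits that we take. The
three theorems are stated in Section~\ref{sec3} and applied to examples in
Section~\ref{sec4}. Section~\ref{sec5} discusses their scope. Assumptions
and proofs are collected in the appendices.

\section{Methodology}\label{sec2}

Let $M\subset\R^q$ be a smooth $d$-dimensional submanifold, $f$ a smooth
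diffeomorphism of $M$, and $\mu$ an ergodic invariant probability measure
with compact support $X$. Smooth means $C^\infty$, and $C^k$ norms are taken
on a fixed compact neighborhood of $X$. For $D\ge2$, the delay map of a
smooth observable $h$ is
\[
\Phi=(h,h\circ f,\ldots,h\circ f^{D-1})^T.
\]
We call $h$ \emph{admissible} if $\Phi$ is injective on $X$ and its
differential is injective at every point of $X$. This implies $D\ge d$, and
it is stable under $C^1$-small perturbations of $h$.

\subsection{Estimation}

For $x\in X$ and a bandwidth $\eps>0$, let
$U(x,\eps)=\{y\in X:|\Phi(y)-\Phi(x)|<\eps\}$. The \emph{Eckmann--Ruelle
matrix} is
\begin{equation}\label{ls}
A_\eps(x)=\mathop{\arg\min}_{A\in\R^{D\times D}}\int_{U(x,\eps)}
\bigl|\Phi(fy)-\Phi(fx)-A\{\Phi(y)-\Phi(x)\}\bigr|^2\,d\mu(y),
\end{equation}
where the minimizer of least norm is taken in case of ties. In practice the
integral is a sum over the observed pairs $(Z_t,Z_{t+1})$. For fixed $x$ and
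$\eps$ with a unique minimizer, the ergodic theorem shows that the sample
version converges to (\ref{ls}).

Near $x$ we use the coordinates $z=\exp_x^{-1}(y)\in T_xM$. Let $\HH_x^j$ be
the space of homogeneous polynomials of degree $j$ in $z$, and put
\[
\PP_x^j=\HH_x^1\oplus\cdots\oplus\HH_x^j,\qquad
N_j=\dim\PP_x^j=\binom{d+j}{j}-1 .
\]
Each $\HH_x^j$ carries the $L^2$ norm of the unit ball, and the sum is taken
to be orthogonal. The resulting norm is written $|\cdot|$. We define two
linear maps,
\[
J_x^j:\R^D\to\PP_x^j,\qquad K_x^j:\PP_{fx}^j\to\PP_x^j .
\]
The first sends $a$ to the Taylor polynomial of order $j$ of
$a^T\{\Phi(y)-\Phi(x)\}$. The second sends a polynomial $p$ to the Taylor
polynomial of $p(\exp_{fx}^{-1}fy)$. It is invertible, and both it and its
inverse are bounded uniformly on $X$. The residual in (\ref{ls}) vanishes to
order $j$ at $x$ exactly when
\begin{equation}\label{match}
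A\,(J_x^j)^T=(J_{fx}^j)^T(K_x^j)^T .
\end{equation}
If $D=N_j$ and $J^j_x$ is invertible, this is the linearization of Tempkin
(2000). Throughout, the integers $k\ge1$ and $r\ge0$ are defined by
\[
N_k\le D<N_{k+1},\qquad r=D-N_k .
\]

\subsection{Algorithm}

The exponents are computed as follows.
\begin{enumerate}
\item Fit $A_\eps(x_t)$ at the points $x_t=f^tx$ of an orbit.
\item Form the product $A_\eps(x_{n-1})\cdots A_\eps(x_0)$.
\item Report the logarithms of its singular values, divided by $n$.
\end{enumerate}
As in Sauer, Tempkin and Yorke (1998), we let $\eps\to0$ first and then
$n\to\infty$. Suppose that $(A_t,O_t)$ is a stationary sequence of matrices
and subspaces with $A_tO_t\subset O_{t+1}$. The \emph{exponents of $(A_t)$
on $(O_t)$} are the limits in probability of
\[
n^{-1}\log\sigma_i\bigl(A_{n-1}\cdots A_0|_{O_0}\bigr),
\qquad i=1,\ldots,\dim O_0,
\]
where $\sigma_i$ is the $i$th singular value. Exponents on the quotients
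$\R^D/O_t$ are defined in the same way. If $\E\log^+\|A_0\|<\infty$, these
are the usual almost sure Lyapunov exponents, and the exponents on $(O_t)$
are among the $D$ exponents of $(A_t)$.

\subsection{Bandwidth and observable}\label{sec23}

A fractal measure looks different at different scales, so $A_\eps(x)$ need
not converge. For general measures we therefore draw $-\log\eps$ uniformly
from $[L,2L]$ and let $L\to\infty$. Averaging over logarithmic scales is
familiar from the theory of tangent distributions [Hochman (2010)].

Following Sauer, Yorke and Casdagli (1991), we obtain a typical observable
by a polynomial perturbation of an admissible $h_0$. With $\delta$ as in
assumption A.2 of Appendix~\ref{appA}, set $N=\lceil D(d+2)/\delta\rceil$.
Let $p_\alpha$ be the polynomial on $\R^q$ of degree at most $2D(N+1)$ with
coefficient vector $\alpha$. We take
\[
h=h_0+p_\alpha,
\]
with $\alpha$ uniform on a closed ball about the origin. The ball is
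arbitrary, provided that it is small enough for all these observables to be
admissible.

\section{Asymptotic results}\label{sec3}

A \emph{staircase} is a finite nonempty set $S\subset\mathbb{N}^d$, where
$\mathbb{N}=\{0,1,\ldots\}$, such that $a\in S$ and $b\le a$ coordinatewise
imply $b\in S$. Its \emph{corners} are the minimal elements of
$\mathbb{N}^d\setminus S$, and $\kappa(S)$ is their number. We write
$|a|=a_1+\cdots+a_d$ for multi-indices.

Equation (\ref{match}) cannot hold to all orders, and the design decides
which Taylor coefficients are matched. The first theorem shows that its
choice always has the same form.

\begin{theorem}\label{thm1}
Under assumptions \textup{A.1} and \textup{A.2}, let $x\sim\mu$, and let
$\alpha$ and $\eps$ be drawn as in Section~\ref{sec23}, all independently.
\begin{enumerate}
\item[(i)] The laws of $(\alpha,(x_t,A_\eps(x_t))_{t\in\mathbb{Z}})$ are
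tight as $L\to\infty$.
\item[(ii)] Let $(\alpha,(x_t,\bar A_t)_{t\in\mathbb{Z}})$ be any limit in
law. On an enlarged probability space there are a random staircase $S$ with
\begin{equation}\label{count}
|S|-1\le D<|S|-1+\kappa(S),
\end{equation}
and subspaces $O_t\subset\R^D$ of dimension $|S|-1$, jointly stationary with
$\bar A_t$, such that $\bar A_tO_t=O_{t+1}$. The exponents of $(\bar A_t)$
on $(O_t)$ are the numbers \textup{(\ref{comb})}, with multiplicity.
\item[(iii)] The codimension of $O_t$ is less than
$(d+1)\lceil D^{1/d}\rceil^{d-1}$. It is at most $\sqrt{2D}$ when $d=2$.
\item[(iv)] If \textup{A.3} also holds, then $\E\log^+\|\bar A_0\|<\infty$.
Hence the $D$ Lyapunov exponents of $(\bar A_t)$ exist almost surely, and
all but $O(D^{1-1/d})$ of them are sums of true exponents.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm1} needs no hyperbolicity, density or doubling condition,
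and it applies to every measure of positive entropy. The constants in (iii)
do not depend on $f$ or $\mu$. The proof is in Appendix~\ref{appB}.

When the measure is not too thin, the staircase is the simplex
$\{a:|a|\le k\}$, and no averaging over bandwidths is needed. Call an
admissible $h$ \emph{nondegenerate} if, for $\mu$-almost every $x$,
\begin{equation}\label{nd}
J_x^k\text{ is surjective}\quad\text{and}\quad J_x^{k+1}\text{ is injective}.
\end{equation}
Let $O(x)$ be the range of $(J_x^k)^T$. This is the osculating space of
order $k$ of the reconstruction, and it has dimension $N_k$.

\begin{theorem}\label{thm2}
Under assumptions \textup{A.1} and \textup{A.2$'$}, the observable
$h_0+p_\alpha$ is nondegenerate for almost every $\alpha$. For every
nondegenerate $h$, almost every $x$, every $n\ge1$ and every $\eta>0$,
\begin{equation}\label{osc}
A_\eps(x_{n-1})\cdots A_\eps(x_0)\,(J_{x_0}^k)^T
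=(J_{x_n}^k)^T(K^k_{x_{n-1}})^T\cdots(K^k_{x_0})^T+O(\eps^{1-\eta})
\end{equation}
as $\eps\to0$. The limiting maps $O(x)\to O(fx)$ have the exponents
$\langle a,\lambda\rangle$, $1\le|a|\le k$. If $r=0$, then $A_\eps(x)$
converges and these are all of its limit's exponents.
\end{theorem}

For this staircase, (\ref{count}) reads $N_k\le D<N_{k+1}$. The codimension
$r$ can be as large as $N_{k+1}-N_k-1$, which has the order given in
Theorem~\ref{thm1}(iii) when $d\ge2$. One might expect the remaining $r$
exponents to be sums of $k+1$ true exponents. The last theorem shows that
this is false.

\begin{theorem}\label{thm3}
Under assumptions \textup{A.1} and \textup{A.2$''$}, suppose that $r\ge1$.
\begin{enumerate}
\item[(i)] For every nondegenerate $h$, the limit
$A_*(x)=\lim_{\eps\to0}A_\eps(x)$ exists almost everywhere. Its $r$
exponents on $\R^D/O(x)$ exist in $[-\infty,\infty)$. Denote their sum by
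$\chi(h)$.
\item[(ii)] On the nondegenerate observables in any $C^k$ neighborhood of
$h_0$, the function $\chi$ takes either the value $-\infty$ or every value in
some nontrivial interval.
\end{enumerate}
In particular, the observables that produce an exponent outside
$\mathbb{Z}\lambda_1+\cdots+\mathbb{Z}\lambda_d$ are $C^k$-dense among the
admissible ones.
\end{theorem}

Thus, for absolutely continuous measures, integer combinations give the
whole spectrum for all nondegenerate observables exactly when $D=N_k$.
Theorems~\ref{thm2} and~\ref{thm3} are proved in Appendix~\ref{appC}.

\section{Application}\label{sec4}

\subsection{Example I: Surface attractors}

Let $M$ be a compact surface and $\lambda_1>0>\lambda_2$. By Young (1982),
$\mu$ is exact dimensional with dimension $H(1/\lambda_1+1/|\lambda_2|)$,
where $H$ is its entropy. For a Sinai--Ruelle--Bowen measure $H=\lambda_1$,
so the dimension exceeds one and Theorem~\ref{thm2} applies. It gives the
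following exponents.
\begin{center}
\begin{tabular}{llc}
\hline
$D$ & Exponents on $O(x)$ & Number remaining\\
\hline
$2,3,4$ & $\lambda_1,\lambda_2$ & $0,1,2$\\
$5,\ldots,8$ & also $2\lambda_1,\ \lambda_1+\lambda_2,\ 2\lambda_2$ & $0,\ldots,3$\\
$9,\ldots,13$ & also $3\lambda_1,\ 2\lambda_1+\lambda_2,\ \lambda_1+2\lambda_2,\ 3\lambda_2$ & $0,\ldots,4$\\
\hline
\end{tabular}
\end{center}
The largest exponent on $O(x)$ is $k\lambda_1\sim\sqrt{2D}\,\lambda_1$, so
adding delays inflates it without bound. For any other ergodic measure of
positive entropy, Theorem~\ref{thm1} still accounts for all but $\sqrt{2D}$
exponents.

\subsection{Example II: Time reversal}

Parlitz (1992) proposed to recognize the true exponents as those that
change sign when the series is reversed; see Tan et al.\ (2026) for a recent
account. The proof of (\ref{osc}) uses only admissibility and (\ref{nd}), so
it applies to $f^{-1}$ with the same $\Phi$. When $r=0$, the backward fit
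therefore converges to the inverse of the limiting forward fit, and all $D$
exponents change sign. Under A.2$'$, the test rejects none of the spurious
exponents in this limit.

\section{Discussion and conclusions}\label{sec5}

The limiting spectrum of a local linear fit has two parts. The larger part
consists of the sums (\ref{comb}), and the measure enters it through the
true exponents and the staircase. The smaller part comes from a group of
Taylor coefficients that are equally visible in the data but too many to
be matched. The fit projects onto a subspace of this group, and the
subspace depends on the observable.

Several questions are not settled here. The data are noise-free, and the
bandwidth tends to zero before the product is made long. We do not prove
that these two limits can be exchanged, since Lyapunov exponents need not
depend continuously on the matrices. For measures of dimension at most
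$d-1$, we do not identify the staircase or show that it is the same for all
limits. It would be interesting to express it through the dimensions of
$\mu$ along the Oseledets directions.

\appendix

\section{Assumptions}\label{appA}

The setting is that of Section~\ref{sec2}. We write
$B(x,\eps)=\{y\in X:\dist(x,y)<\eps\}$.
\begin{enumerate}
\item[A.1] The observable $h_0$ is smooth and admissible.
\item[A.2] For some $\delta>0$, we have
$\liminf_{\eps\to0}\log\mu(B(x,\eps))/\log\eps>\delta$ for almost every $x$.
\item[A.2$'$] For some $\delta_0>d-1$, we have
$\lim_{\eps\to0}\log\mu(B(x,\eps))/\log\eps=\delta_0$ for almost every $x$.
\item[A.2$''$] The measure $\mu$ is absolutely continuous with respect to
volume.
\item[A.3] $\int\log\dist(x,f^ix)\,d\mu>-\infty$ for $1\le i<D$.
\end{enumerate}
Assumption A.2$''$ implies A.2$'$, which implies A.2. Positive entropy
also implies A.2, by the local entropy formula of Brin and Katok (1983). The
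limit in A.2$'$ exists for hyperbolic measures [Barreira, Pesin and
Schmeling (1999)]. Under A.2 we have $\delta<d$, hence $N>D$. Moreover, $\mu$
has no atoms, so almost every point is nonperiodic. Assumption A.3 limits
the mass near periodic points of low period and is used only in
Theorem~\ref{thm1}(iv).

We use three standard consequences of the multiplicative ergodic theorem
[Arnold (1998)]. They concern a bounded cocycle with bounded inverse over an
invertible measure-preserving map.
\begin{enumerate}
\item[O.1] A measurable invariant subbundle is the direct sum of its
intersections with the Oseledets spaces.
\item[O.2] The exponents of a block triangular cocycle are those of its
diagonal blocks.
\item[O.3] Products of Oseledets vectors form an Oseledets basis of each
symmetric power, and their exponents add.
\end{enumerate}

\section{Proof of Theorem \ref{thm1}}\label{appB}

We write $\PP_x,J_x,K_x$ for $\PP_x^N,J_x^N,K_x^N$, and $P=\dim\PP_x>D$.
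Constants $C$ and $c$ do not depend on $x$, $\alpha$ or the small number
$\eps$. By admissibility and compactness, there is $c_0\ge2$ with
\begin{equation}\label{balls}
B(x,\eps/c_0)\subset U(x,\eps)\subset B(x,c_0\eps),\qquad
f^{\pm1}B(x,\eps)\subset B(f^{\pm1}x,c_0\eps).
\end{equation}
Put $w(x,\eps)=\eps^{2N+1}\mu(B(x,\eps))$, and define a quadratic form on
$\PP_x$ by
\[
Q_{x,\eps}(p)=\int_{B(x,\eps)}p(z)^2\,d\mu+w(x,\eps)|p|^2 .
\]
It does not involve $\alpha$. Let $s_1\ge\cdots\ge s_P>0$ be its
eigenvalues, with a measurably chosen orthonormal eigenbasis
$e_1,\ldots,e_P$. Let $\pi_i$ be the orthogonal projection onto the span of
$e_1,\ldots,e_i$. Set
\[
\rho_i=\frac{s_{i+1}}{s_i},\qquad
\theta=\sigma_D(\pi_DJ_x),\qquad
R(x,\eps)=\frac{\det Q_{x,c_0\eps}}{\det Q_{x,\eps/c_0}} .
\]
The forms increase with $\eps$. The eigenvalues of $Q_{x,c_0\eps}$ relative
to $Q_{x,\eps/c_0}$ are therefore at least one, and their product is $R$.
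Hence
\begin{equation}\label{double}
Q_{x,\eps/c_0}\le Q_{x,\eps}\le Q_{x,c_0\eps}\le R(x,\eps)\,Q_{x,\eps/c_0}.
\end{equation}
We also use repeatedly that $|\pi_ip|^2\le Q_{x,\eps}(p)/s_i$.

\medskip\noindent\emph{Step 1: Passage to the limit.}
By Lemmas~\ref{probe} and~\ref{scales}, the variables $1/\theta$ and $R$ are
tight, and $w(x,c_0\eps)/s_D\to0$ in probability. The hypothesis of
Lemma~\ref{fit} thus holds with probability tending to one, and
$\|A_\eps(x)\|$ is tight. Stationarity gives (i).

Take a sequence $L\to\infty$ along which the laws in (i) converge. At each
time $t$, adjoin the eigenbasis, the ratios $\rho_i$, and the numbers $R$ and
$w(x_t,c_0\eps)/s_D$. The eigenbases range over a compact bundle and the
ratios over $[0,1]$. Along a subsequence the enlarged process converges in
law, and by Skorokhod's theorem we may assume that it converges almost
surely. The limit is stationary and has $R<\infty$. It also has $\theta>0$,
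because $\theta$ is continuous in $\alpha$, $x$ and the eigenbasis. Write
$J_t$ and $K_t$ for the limiting $J_{x_t}$ and $K_{x_t}$.

\medskip\noindent\emph{Step 2: An invariant ideal.}
Let $m$ be the largest $i\le D$ for which $\rho_i$ has limit zero, with
$m=0$ if there is none. By Lemma~\ref{transport}(i) and the minimax principle,
the ratio of $s_i$ at $x_t$ to $s_i$ at $x_{t+1}$ stays bounded above and
below along the subsequence. Hence $m$ does not depend on $t$. Define
\[
I_t=\operatorname{span}(e_{m+1},\ldots,e_P)\subset\PP_{x_t}
\]
from the limiting eigenbasis. Before passing to the limit, let $p$ be a
unit vector in the corresponding span at $x_{t+1}$.
Lemma~\ref{transport}(i) gives $Q_{x_t,\eps}(K_{x_t}p)=O(s_{m+1})$, so that
$|\pi_mK_{x_t}p|^2=O(\rho_m)\to0$. Comparing dimensions, we obtain
\begin{equation}\label{inv}
K_tI_{t+1}=I_t .
\end{equation}
Since $s_{D+1}/s_m\le\rho_m\to0$, Lemma~\ref{fit} gives
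\begin{equation}\label{inter}
\pi_m\bigl(J_t\bar A_t^T-K_tJ_{t+1}\bigr)=0 .
\end{equation}
Both statements are trivial if $m=0$.

Multiply polynomials by discarding terms of degree above $N$. Let $\ell$ be a
unit linear form and $p$ a unit vector in the span of the $e_i$, $i>m$,
again before the limit. Lemma~\ref{transport}(ii) gives
\begin{equation}\label{mult}
Q_{x_t,\eps}(\ell p)\le C\eps^2s_{m+1}+Cw(x_t,\eps).
\end{equation}
If $m=D$, the right side is $o(s_D)$. Hence $\ell I_t\subset I_t$ in the
limit.

If $m<D$, let $m'$ be the smallest $i>D$ for which $\rho_i$ has limit zero,
with $m'=P$ if there is none. The numbers $s_{m+1},\ldots,s_{m'}$ are then of
the same order, and they include $s_D$. The right side of (\ref{mult}) is
$o(s_{m'})$, so $\ell I_t$ lies in the span of the $e_i$ with $i>m'$.

In both cases $I_t$ is an ideal. Writing $\mathfrak{m}I_t$ for the span of all
products $\ell p$ with $p\in I_t$, we have also shown that
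\begin{equation}\label{layer}
D-m<m'-m\le\dim(I_t/\mathfrak{m}I_t)\qquad\text{if }m<D .
\end{equation}

\medskip\noindent\emph{Step 3: The staircase.}
We use the standard device of leading monomials for a local order [Cox,
Little and O'Shea (2005), Chapter 4]. Take coordinates $z_1,\ldots,z_d$ dual
to a measurable Oseledets basis of $T_{x_0}M$. The \emph{leading exponent}
of $p\ne0$ is the lexicographically largest exponent among its terms of
lowest degree. Let $S$ consist of those $a$ with $|a|\le N$ that are not
leading exponents of elements of $I_0$.

There are exactly $\dim I_0=P-m$ leading exponents, so $|S|=m+1$.
Multiplication by $z_i$ adds the $i$th unit vector to a leading exponent of
degree below $N$. Therefore $S$ is a staircase. Its corners have degree at
most $m+1\le N$. For each corner $a$, choose $p_a\in I_0$ with leading
exponent $a$. The products $z^bp_a$ realize all the leading exponents, so
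they span $I_0$. Those with $b\ne0$ lie in $\mathfrak{m}I_0$. Thus
$\dim(I_0/\mathfrak{m}I_0)\le\kappa(S)$, and (\ref{layer}) gives
(\ref{count}). If $m=D$, then (\ref{count}) is trivial.

\medskip\noindent\emph{Step 4: The exponents.}
Put $T_t=I_t^\perp$ and $O_t=J_t^TT_t$. By (\ref{inv}) and (\ref{inter}),
\[
K_t^TT_t=T_{t+1},\qquad
\bar A_tJ_t^Tv=J_{t+1}^TK_t^Tv\quad(v\in T_t).
\]
Moreover, $\theta_t|v|\le|J_t^Tv|\le C|v|$ on $T_t$. Hence $\dim O_t=m$ and
$\bar A_tO_t=O_{t+1}$. Since $(\theta_t)$ is stationary and positive,
$n^{-1}\log\theta_n\to0$ in probability. The exponents of $(\bar A_t)$ on
$(O_t)$ therefore equal those of $(K_t^T)$ on $(T_t)$.

The subspaces $T_t\cap\PP_{x_t}^j$, $j\le N$, form an invariant flag. Let
$I_t^{[j]}\subset\HH_{x_t}^j$ consist of the degree-$j$ parts of those
elements of $I_t$ that have no terms of lower degree. The $j$th quotient of
the flag is dual to $\HH_{x_t}^j/I_t^{[j]}$. It is thus the annihilator of
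$I_t^{[j]}$ in the $j$th symmetric power of $T_{x_t}M$, and $K_t^T$ acts on it
as the symmetric power of $df$.

By O.1 and O.3, the space $I_0^{[j]}$ is spanned by forms whose monomials
$z^a$ all have the same weight $\langle a,\lambda\rangle$. Its part of weight
$\gamma$ has dimension equal to the number of leading exponents of degree
$j$ and weight $\gamma$. So $\gamma$ occurs on the annihilator with
multiplicity
\[
\#\{a\in S:|a|=j,\ \langle a,\lambda\rangle=\gamma\}.
\]
Summing over $j$ and using O.2 proves (ii).

\medskip\noindent\emph{Step 5: Counting and integrability.}
For (iii) we may assume $m<D$, so that $|S|\le D$. Put
$u=\lceil D^{1/d}\rceil$. A line parallel to a coordinate axis contains at
most one corner. If a corner has $a_i\ge u$, the $u$ points just below it in
direction $i$ belong to $S$. For fixed $i$ these segments are disjoint, so
there are at most $D/u\le u^{d-1}$ such corners. At most $u^{d-1}$ corners
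have all coordinates below $u$. Hence $D-m<\kappa(S)\le(d+1)u^{d-1}$.

If $d=2$, the first coordinates of the corners increase strictly while the
second coordinates decrease strictly. Every corner thus has
$|a|\ge\kappa(S)-1$. It follows that
$\kappa(S)\{\kappa(S)-1\}/2\le|S|\le D$, and $D-m\le\kappa(S)-1\le\sqrt{2D}$.

Finally, $\|\bar A_0\|\le CR/\theta^2$ by Lemma~\ref{fit}. Under A.3,
Lemmas~\ref{probe} and~\ref{scales} bound $\E\log^+(1/\theta)$ and
$\E\log R$ uniformly in $L$. Fatou's lemma gives (iv). \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{appC}

In this appendix constants may depend on $x$ and $h$. Fix a unit vector
$b\in\R^D$ and put
\begin{equation}\label{uv}
u_a(y)=a^T\{\Phi(y)-\Phi(x)\},\qquad v(y)=b^T\{\Phi(fy)-\Phi(fx)\}.
\end{equation}
Let $\|\cdot\|_U$ be the norm of $L^2(\mu)$ restricted to $U=U(x,\eps)$. With
$\hat a=A_\eps(x)^Tb$, the function $u_{\hat a}$ is the orthogonal
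projection of $v$ onto $\{u_a\}$. Consequently,
\begin{equation}\label{proj}
\|u_{\hat a-a}\|_U\le\|v-u_a\|_U\qquad\text{for every }a .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $N_k\le D<N_{k+1}$, condition (\ref{nd}) fails only on a proper
algebraic set of maps $J_x^{k+1}$. As $k+1\le N$, Lemma~\ref{probe} and
Fubini's theorem give the first assertion.

Choose $a_*$ with $J_x^ka_*=K_x^kJ_{fx}^kb$, and let $\Delta=\hat a-a_*$. We
have $|v-u_{a_*}|\le C\eps^{k+1}$ on $U$, so (\ref{proj}) gives
$\|u_\Delta\|_U\le C\eps^{k+1}\mu(U)^{1/2}$. Let $p_1,\ldots,p_{k+1}$ be the
homogeneous parts of $J_x^{k+1}\Delta$. By Taylor's formula and
Lemma~\ref{thick}, for $0<\eta<1$ and small $\eps$,
\[
\eps^{\eta}\sum_{j=1}^{k+1}\eps^j|p_j|\le C\eps^{k+1}+C\eps^{k+2}|\Delta| .
\]
Injectivity of $J_x^{k+1}$ shows that the sum is at least
$c\eps^{k+1}|\Delta|$. The last term can therefore be absorbed, and
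$|p_j|\le C\eps^{k+1-j-\eta}$. Letting $b$ run through a basis, we obtain
\[
\|A_\eps(x)\|=O(\eps^{-\eta}),\qquad
A_\eps(x)(J_x^k)^T=(J_{fx}^k)^T(K_x^k)^T+O(\eps^{1-\eta}).
\]
Induction gives (\ref{osc}) with error $O(\eps^{1-n\eta})$, and $\eta$ is
arbitrary. The exponents follow from Step 4 of Appendix~\ref{appB}, with $k$
in place of $N$ and $I_t=\{0\}$. If $r=0$, then $J_x^k$ is invertible and
$O(x)=\R^D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(i)}]
Let $\mathcal{E}_x=\{z:|d\Phi(x)z|<1\}$. Define an inner product
$\langle\cdot,\cdot\rangle_x$ on $\HH_x^{k+1}$ by taking the
$L^2(\mathcal{E}_x)$ inner product of the residuals after projection onto
$\PP_x^k$. By (\ref{nd}), the space
\[
E_x=J_x^{k+1}(\ker J_x^k)\subset\HH_x^{k+1}
\]
has dimension $r$. Let $\Pi_x$ be the $\langle\cdot,\cdot\rangle_x$-orthogonal
projection onto it.

Choose a basis $(a_j)$ of $\R^D$ as follows. The first $N_k$ vectors are
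mapped by $J_x^k$ to a homogeneous basis of $\PP_x^k$, with degrees $d_j$.
The others span $\ker J_x^k$, and for them we put $d_j=k+1$. The functions
$\eps^{-d_j}u_{a_j}(\exp_x\eps z)$ converge locally uniformly to a basis of
$\PP_x^k\oplus E_x$. With $a_*$ as above,
$\eps^{-k-1}(v-u_{a_*})(\exp_x\eps z)$ converges to some $p\in\HH_x^{k+1}$.

Almost every $x$ is a Lebesgue point at which the density of $\mu$ is
positive. There the rescaled and normalized restriction of $\mu$ to $U$
converges to the uniform law on $\mathcal{E}_x$. The least squares
coefficients $\beta_j(\eps)$ of the rescaled problem thus converge to those
of the projection of $p$ onto $\PP_x^k\oplus E_x$. Hence
\[
\hat a-a_*=\sum_j\eps^{k+1-d_j}\beta_j(\eps)a_j
\]
converges to the vector $\Delta_*\in\ker J_x^k$ with
$J_x^{k+1}\Delta_*=\Pi_xp$. This proves that $A_*(x)$ exists.

If $b\in\ker J_{fx}^k=O(fx)^\perp$, we may take $a_*=0$. The map induced by
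$A_*(x)$ on the quotients is therefore adjoint, up to the isomorphisms
$J^{k+1}$, to
\[
G_x:E_{fx}\to E_x,\qquad G_xp=\Pi_x\{p\circ df(x)\}.
\]
By admissibility, $G_x$ is uniformly bounded in the norms just defined. Its
exponents exist by the subadditive ergodic theorem. A measurable change of
basis does not affect limits in probability, so
\begin{equation}\label{chi}
\chi(h)=\int\log|\det G_x|\,d\mu(x),
\end{equation}
with the determinant computed in orthonormal bases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(ii)}]
Fix a nonperiodic $x_0\in X$. Let $g_i\in\PP_{x_0}^{k+1}$, $0\le i\le2D$, be
the Taylor polynomial at $x_0$ of $h\circ f^i-h(x_i)$. The points $x_i$ are
distinct, so bump functions allow us to change the $g_i$ independently. We
can make small changes in degrees at most $k$, and arbitrary changes in
degree $k+1$, by a $C^k$-small change of $h_0$. For the latter, a form of
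degree $k+1$ times a cutoff at scale $s$ has $C^k$ norm $O(s)$.

First arrange that any $N_k$ of the $g_i$ have linearly independent parts
of degree at most $k$. Pull all spaces and inner products back to $x_0$, and
write $\HH=\HH_{x_0}^{k+1}$. Then $E_{x_j}$ becomes
\[
E^{(j)}=\HH\cap\operatorname{span}(g_j,\ldots,g_{j+D-1}),
\]
and $G_{x_j}$ becomes the projection of $E^{(j+1)}$ onto $E^{(j)}$ for the
$j$th inner product. Condition (\ref{nd}) at $x_j$ says that
$g_j,\ldots,g_{j+D-1}$ are independent.

Suppose that it holds. Since $D-1\ge N_k$, the space
$F^{(j)}=\HH\cap\operatorname{span}(g_{j+1},\ldots,g_{j+D-1})$ is a hyperplane
in $E^{(j)}$. Let $n_j$ be its unit normal in $E^{(j)}$. Subtract from
$g_{j+D}$ a combination of $g_{j+1},\ldots,g_{j+D-1}$ with the same terms of
degree at most $k$, and call the difference $v_j\in\HH$. Then
$E^{(j+1)}=F^{(j)}+\R v_j$, and (\ref{nd}) holds at $x_{j+1}$ if and only if
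$v_j\notin F^{(j)}$. In that case $|\det G_{x_j}|$ equals
$|\langle v_j,n_j\rangle_{x_j}|$ times a positive smooth function of the
$g_i$. The top-degree part of $g_{j+D}$ can be chosen to make $v_j$ any
element of $\HH$.

Choose $g_0,\ldots,g_{D-1}$ independent. Next take $v_0\ne0$ orthogonal to
$E^{(0)}$, which is possible because $r<\dim\HH$. Then take $v_j=n_j$
successively for $1\le j\le D$. Powers of linear forms span $\HH$, so there is
a linear form $\xi$ with $\langle\xi^{k+1},n_0\rangle_{x_0}\ne0$. If we add
$\tau\xi^{k+1}$ to $g_D$, then for $\tau$ near zero,
\begin{equation}\label{logtau}
\sum_{j=0}^D\log|\det G_{x_j}|=\log|\tau|+\text{a smooth function of }\tau .
\end{equation}
Fix a small $\tau\ne0$ at which (\ref{logtau}) is finite and has negative
second derivative. These are open conditions on the $g_i$. By
Theorem~\ref{thm2}, they are realized by a nondegenerate $h_1$ in the given
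neighborhood. If $\chi(h_1)=-\infty$, we are done, so assume that it is
finite.

Let $V$ be a small ball about $x_D$ for which the sets $f^iV$, $|i|\le D$, are
disjoint. For $y\in V$ and small $\zeta\in\PP_y^{k+1}$, let $\Psi(y,\zeta)$ be
the value of $\sum_{j=0}^D\log|\det G_{f^{-j}y}|$ after $\zeta$ is added to
the Taylor polynomial of $h_1$ at $y$. For small $V$, this function is
smooth. By (\ref{logtau}), there is a coordinate function $\varphi$ on $V$,
whose differential at $x_D$ corresponds to $\xi$, such that
\[
\Gamma(y)=\partial_\zeta^2\Psi(y,0)\bigl[(d\varphi_y)^{k+1},(d\varphi_y)^{k+1}\bigr]<0
\qquad(y\in V).
\]
Take a smooth $\psi$ supported in $V$ with $\psi(x_D)\ne0$. Put
$\phi_\omega=\omega^{-k-1}\psi\sin(\omega\varphi)$. Its Taylor polynomial at
$y$, without the constant term, is
\[
\zeta_\omega(y)=\frac{\psi(y)\sin^{(k+1)}\{\omega\varphi(y)\}}{(k+1)!}
(d\varphi_y)^{k+1}+O(1/\omega).
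\]
For small $s$, the observable $h_1+s\phi_\omega$ is nondegenerate and lies
in the given neighborhood. By (\ref{chi}) and the invariance of $\mu$,
\[
\chi(h_1+s\phi_\omega)-\chi(h_1)
=\int_V\{\Psi(y,s\zeta_\omega(y))-\Psi(y,0)\}\,d\mu(y).
\]
This is smooth in $s$. By the Riemann--Lebesgue lemma, its second derivative
at $s=0$ tends to $\int\psi^2\Gamma\,d\mu/\{2((k+1)!)^2\}<0$ as
$\omega\to\infty$. For large $\omega$ it is therefore a nonconstant
continuous function of $s$, and its range contains an interval. The last
assertion of the theorem follows because the integer combinations of the
$\lambda_i$ form a countable set of real numbers.
\end{proof}

\section{Auxiliary results}\label{appD}

Lemmas~\ref{probe}--\ref{transport} use the notation of
Appendix~\ref{appB}. Put
\[
\sep(x)=\min\bigl\{1,\ \dist(f^ix,f^jx):0\le i<j<D\bigr\}.
\]
Under A.3, $\log\sep$ is integrable.

\begin{lemma}\label{probe}
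For nonperiodic $x\in X$, the affine map $\alpha\mapsto J_x$ is onto the space
of linear maps $\R^D\to\PP_x$. For every orthogonal projection $\pi$ of rank
$D$ on $\PP_x$,
\[
\E_\alpha\log^+\{1/\sigma_D(\pi J_x)\}\le C+C\log\{1/\sep(x)\}.
\]
\end{lemma}

\begin{proof}
The columns of $J_x$ are the Taylor polynomials of $h$ at
$x_0,\ldots,x_{D-1}$, pulled back by uniformly bounded isomorphisms. The
polynomial
\[
\prod_{j\ne i}\bigl(|y-x_j|^2/|x_i-x_j|^2\bigr)^{N+1}
\]
equals one at $x_i$ and vanishes to order greater than $N$ at the other
points. Multiplying it by a polynomial of degree at most $N$ prescribes the
Taylor polynomial at $x_i$. The linear part of $\alpha\mapsto J_x$ thus has a
right inverse of norm at most $C\sep(x)^{-C}$.

Identify the range of $\pi$ with $\R^D$. Then $\det(\pi J_x)$ is a polynomial
of degree at most $D$ in $\alpha$. Its part of degree $D$ equals one at a
point of norm at most $C\sep(x)^{-C}$. Its supremum on the ball of values of
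$\alpha$ is therefore at least $c\sep(x)^C$. By the Remez inequality of
Brudnyi and Ganzburg (1973), a polynomial of degree at most $D$ is below $u$
times its supremum on at most a fraction $Cu^{1/D}$ of the ball. Integrating
this bound and using $|\det(\pi J_x)|\le C\sigma_D(\pi J_x)$ proves the lemma.
\end{proof}

\begin{lemma}\label{scales}
Under \textup{A.2}, with $x$ and $\eps$ as in Theorem~\ref{thm1}, we have
$\E\log R(x,\eps)\le C$ for large $L$, and $w(x,c_0\eps)/s_D\to0$ in
probability.
\end{lemma}

\begin{proof}
Covering $X$ by $C\eps^{-d}$ balls of radius $\eps/2$ gives
\begin{equation}\label{cover}
\int\mu(B(x,\eps))^{-1}\,d\mu(x)\le C\eps^{-d}.
\end{equation}
The eigenvalues of $Q_{x,\eps}$ lie between $w(x,\eps)$ and $C$. By Jensen's
inequality, the nonincreasing function
$g(u)=\int\log\det Q_{x,e^{-u}}\,d\mu$ satisfies $|g(u)|\le Cu$ for large
$u$. With $c_1=\log c_0$,
\[
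\E\log R=\frac1L\int_L^{2L}\{g(u-c_1)-g(u+c_1)\}\,du
\le\frac{2c_1}{L}\{g(L-c_1)-g(2L+c_1)\}\le C .
\]

By (\ref{double}) and tightness of $R$, the second assertion follows if
$w/s_D\to0$ in probability when both are evaluated at the same bandwidth
$\eps\to0$. Write $B=B(x,\eps)$. The sets
\[
X_j=\{y:\mu(B(y,u))\le u^\delta\text{ for all }u\le1/j\}
\]
increase to a set of full measure. By the Besicovitch density theorem,
almost every $x$ has a $j$ with $\mu(B\cap X_j)\ge\mu(B)/2$ for small $\eps$.
By (\ref{cover}), $\mu(B)\ge\eps^{d+1}$ with probability tending to one.

Put $\varrho=\eps^{(d+2)/\delta}$. Let $p_1,\ldots,p_d$ be univariate
polynomials of unit norm and degree at most $D$. Factoring $p_i$ shows that
$|p_i|\ge c\varrho^D$ on $[-1,1]$ outside $D$ intervals of length
$2\varrho$. In orthonormal coordinates, the set where
$|p_i(z_i)|<c\varrho^D$ for all $i$ is thus covered by $D^d$ cubes of side
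$2\varrho$. These meet $X_j$ in a set of mass at most
$C\varrho^\delta=C\eps^{d+2}\le\mu(B)/4$. Hence
\[
\sum_{i=1}^d\int_Bp_i(z_i)^2\,d\mu\ge c\varrho^{2D}\mu(B).
\]
Minimize over each $p_i$ separately. For some $i$, we find that
$Q_{x,\eps}(p)\ge c\varrho^{2D}\mu(B)|p|^2$ on the span of
$z_i,\ldots,z_i^D$. So $s_D\ge c\varrho^{2D}\mu(B)$, and the choice of $N$
gives $w/s_D\le C\eps$.
\end{proof}

\begin{lemma}\label{fit}
There is a constant $C_1$ with the following property. If
$C_1R\,w(x,c_0\eps)\le\theta^2s_D$, then $\|A_\eps(x)\|\le CR/\theta^2$ and
\[
\bigl\|\pi_i\{J_xA_\eps(x)^T-K_xJ_{fx}\}\bigr\|
\le\frac{CR}{\theta}\Bigl(\frac{s_{D+1}}{s_i}\Bigr)^{1/2},\qquad 1\le i\le D .
\]
\end{lemma}

\begin{proof}
Use the notation (\ref{uv}), and write $Q=Q_{x,\eps}$ and $W=w(x,c_0\eps)$.
By (\ref{balls}) and (\ref{double}),
\[
Q(p)/R-W|p|^2\le\|p\|_U^2\le R\,Q(p),\qquad W\le R\,s_{D+1}.
\]
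Taylor's formula gives $\|u_a-J_xa\|_U^2\le CW|a|^2$ and
$\|v-K_xJ_{fx}b\|_U^2\le CW$. Since $Q(J_xa)\ge s_D\theta^2|a|^2$, the
hypothesis yields, for large $C_1$,
\begin{equation}\label{lower}
\|u_a\|_U^2\ge\frac{Q(J_xa)}{2R}-CW|a|^2\ge\frac{Q(J_xa)}{4R}.
\end{equation}
Choose $a_*$ so that $p_*=J_xa_*-K_xJ_{fx}b$ satisfies $\pi_Dp_*=0$. Both
$|a_*|$ and $|p_*|$ are at most $C/\theta$. Hence
$Q(p_*)\le Cs_{D+1}/\theta^2$ and $\|v-u_{a_*}\|_U^2\le CRs_{D+1}/\theta^2$.
By (\ref{proj}) and (\ref{lower}),
\[
Q\{J_x(\hat a-a_*)\}\le CR^2s_{D+1}/\theta^2 .
\]
Dividing by $s_i$ gives the second bound. The first follows from the case
$i=D$, because $|\hat a-a_*|\le|\pi_DJ_x(\hat a-a_*)|/\theta$.
\end{proof}

\begin{lemma}\label{transport}
\textup{(i)} For $p\in\PP_{fx}$ and $p'\in\PP_x$,
\[
Q_{x,\eps}(K_xp)\le CR(fx,\eps)Q_{fx,\eps}(p),\qquad
Q_{fx,\eps}(K_x^{-1}p')\le CR(x,\eps)Q_{x,\eps}(p').
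\]
\textup{(ii)} For a unit linear form $\ell$ and $p\in\PP_x$, the truncated
product satisfies
\[
Q_{x,\eps}(\ell p)\le C\eps^2Q_{x,\eps}(p)+Cw(x,\eps)|p|^2 .
\]
\end{lemma}

\begin{proof}
On $B(x,\eps)$, the polynomial $K_xp$ differs from $p(\exp_{fx}^{-1}fy)$ by at
most $C\eps^{N+1}|p|$. Invariance of $\mu$ and (\ref{balls}) give
$Q_{x,\eps}(K_xp)\le CQ_{fx,c_0\eps}(p)$. Now apply (\ref{double}). The same
argument for $f^{-1}$ completes (i). For (ii), the truncated product is
bounded on $B(x,\eps)$ by $C\eps|p(z)|+C\eps^{N+1}|p|$, and its norm is at
most $C|p|$.
\end{proof}

The last lemma extends to polynomials a familiar fact: a measure of
dimension above $d-1$ cannot concentrate near hyperplanes. See Das et al.\
(2018), and Mera and Mor\'an (2000) for related estimates for linear fits.

\begin{lemma}\label{thick}
Under \textup{A.2$'$}, let $h$ be admissible. For almost every $x$, every
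$j\ge1$ and $\eta>0$, and all small $\eps$,
\[
\|p\|_U\ge\eps^\eta\mu(U)^{1/2}\sum_{i=1}^j\eps^i|p_i|
\qquad\text{for all }p=p_1+\cdots+p_j,\ p_i\in\HH_x^i .
\]
\end{lemma}

\begin{proof}
Let $B=B(x,\eps/c_0)\subset U$. By A.2$'$, $\mu(B)/\mu(U)=\eps^{o(1)}$.
Normalize $p$ so that $\tilde p(z)=p(\eps z/c_0)$ has supremum one in absolute
value on the unit ball. Then $\sum_i\eps^i|p_i|\le C$.

Put $\gamma=\eta/(2j)$, $\varrho=\eps^\gamma$ and $u=c\varrho^j$. For small
$c$, equivalence of norms on polynomials shows that $\{|\tilde p|\le u\}$
contains no ball of radius $\varrho$ centered in the unit ball. Its points in
the unit ball therefore lie within $\varrho$ of the variety
$\{\tilde p^2=u^2\}$. By Wongkew (1993), the $2\varrho$-neighborhood of the
zero set of a nonzero polynomial of degree at most $2j$ meets a fixed ball
in volume at most $C\varrho$. So these points can be covered by
$C\varrho^{1-d}$ balls of radius $\varrho$.

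Choose $\eta'>0$ with $2\eta'<\gamma(\delta_0-\eta'-d+1)$. Define $X_l$ as in
the proof of Lemma~\ref{scales}, with $\delta_0-\eta'$ in place of $\delta$.
For almost every $x$, there is an $l$ such that
$\mu(B\cap X_l)\ge\mu(B)/2$ and $\mu(B)\ge\eps^{\delta_0+\eta'}$ for small
$\eps$. The part of $B\cap X_l$ on which $|p|\le u$ has mass at most
\[
C\varrho^{1-d}(\varrho\eps)^{\delta_0-\eta'}=o(\eps^{\delta_0+\eta'}),
\]
uniformly in $p$. Hence $\|p\|_U^2\ge u^2\mu(B)/4=\eps^{\eta+o(1)}\mu(U)$,
which proves the lemma.
\end{proof}

\end{document}
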